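# A proof of the Morvai–Yakowitz–Györfi theorem without martingale or ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvai, Yakowitz and Györfi showed that a simple pattern-matching estimator converges almost surely to the conditional law of the next value of a stationary process given its infinite past. We prove their theorem, for the same estimator, from two elementary identities. The first compares times 0 and 1, and shows both that the patterns recur and that the samples have the right law. The second is a telescoping sum of likelihood ratios. It replaces both the martingale convergence theorem and the strong law for martingale differences.

## 1. The theorem

Let $(X_n)_{n\in\mathbb Z}$ be a stationary process with values in a Polish space $\mathcal X$. Write $X_m^n=(X_m,\dots,X_n)$ and $\mathbf X^-=(X_{-1},X_{-2},\dots)$. Let $\mu=P(X_0\in\cdot\mid\mathbf X^-)$ be the conditional distribution of $X_0$ given the past.

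Let $\mathcal P_1,\mathcal P_2,\dots$ be finite Borel partitions of $\mathcal X$, each refining the one before. Let $G_j(x)$ be the cell of $\mathcal P_j$ containing $x$, and apply $G_j$ to words letter by letter. We assume that

$$\text{every open set is a union of cells from }\textstyle\bigcup_j\mathcal P_j. \tag{P}$$

In [9], $\mathcal X=\mathbb R$ and the cells are intervals that generate the Borel σ-field. Then (P) holds: the partitions separate points, so the interval $G_j(x)$ eventually omits both $x-\varepsilon$ and $x+\varepsilon$. On any Polish space, (P) holds if $\mathcal P_j$ is generated by the first $j$ sets of a countable base.

Put $\lambda_0=1$, and for $j\ge1$ define

$$B_j=G_j\big(X_{-\lambda_{j-1}}^{-1}\big),\qquad \tau_j=\min\big\{t>0:\ G_j\big(X_{-\lambda_{j-1}-t}^{-1-t}\big)=B_j\big\},\qquad \lambda_j=\lambda_{j-1}+\tau_j .$$

Thus the $j$th search finds the previous occurrence of the pattern $B_j$, and $X_{-\tau_j}$ is the value that followed it. If a search fails, we set $\tau_j=\infty$ and stop. The estimators are

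$$P_k=\frac1k\sum_{j=1}^k\delta_{X_{-\tau_j}},\qquad \hat P_{-t}=P_{\kappa_t},\quad\text{where }\kappa_t=\max\{k:\lambda_k\le t\}.$$

**Theorem** (Morvai, Yakowitz and Györfi). *Almost surely, all the $\tau_j$ are finite, $P_k\to\mu$ weakly as $k\to\infty$, and $\hat P_{-t}\to\mu$ weakly as $t\to\infty$.*

Theorem 1 of [9] is the real-valued ergodic case. The statement above includes the non-ergodic and Polish-space extensions indicated in the introduction of [9].

## 2. Earlier work and what is new

Ornstein [12] constructed the first strongly consistent estimator of $\mu$, for finite alphabets. Algoet [1] extended it to Polish spaces. The much simpler estimator above comes from Morvai's thesis [8] and from [9].

The simplest complete proof of the theorem that I know is the one in [9]. The later treatments by Morvai and Weiss, for binary processes [10] and for regression under an $L\log L$ condition [11], follow the same plan and quote its recurrence-time lemma without proof. That plan has four ingredients, which are replaced here by two identities.

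| Task | Proof in [9] | This paper |
|---|---|---|
| Show that the searches end | Recurrence, from ergodicity | Identity (1) |
| Find the law of $X_{-\tau_j}$ | Introduce forward recurrence times, split on the value of $\tau_j$, shift and rewrite each event, and sum | Identity (1) |
| Control the fluctuations | Strong law for martingale differences | Identity (3) |
| Identify the limit | Martingale convergence theorem and Toeplitz lemma | Identity (3) |

**What is new is the proof.** It uses no forward recurrence times, and it does not split the error into a fluctuation term and a bias term. Beyond the definition of conditional expectation, it quotes only bounded convergence, the monotone class theorem, and the open-set criterion for weak convergence [3, Theorem 2.1]. That criterion says that probability measures $\nu_k$ on a metric space converge weakly to a probability measure $\nu$ if and only if $\liminf_k\nu_k(O)\ge\nu(O)$ for every open $O$.

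The statements of the two lemmas below are not new, and their proofs draw on older ideas.

- Lemma 1 is a variant of [9, Lemma 1], and an instance of Kakutani's theorem that induced maps preserve measure [5]. Our proof is a balance argument of the kind known in queueing theory as rate conservation [7].
- Lemma 2 is what the martingale part of [9] establishes. It is closely related to the strong law for conditionally identically distributed sequences [2]. Betting proofs of limit theorems go back to Ville [14]; see [13] for Lévy's zero–one law. The idea of capping the *total stake* is taken from strategies for the Big Match and other absorbing games [4, 6]. The cap is what lets one argument do the work of both martingale theorems.

## 3. The law of the samples

Since the partitions are nested, the first $j-1$ searches can be carried out by reading $G_j(X_{-1}),G_j(X_{-2}),\dots$ one letter at a time. They finish on reading position $-\lambda_{j-1}$, and the word read by then is exactly $B_j$. This has two consequences.

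**(a)** If $w$ is a possible value of $B_j$, of length $\ell$, then $B_j=w$ if and only if $G_j(X_{-\ell}^{-1})=w$. Indeed, the reading runs identically on all pasts that end in $w$.

**(b)** $B_{j+1}$ determines $B_j$ and $\tau_j$. Since $\tau_j\le\lambda_j$, it also determines $G_{j+1}(X_{-\tau_j})$.

**Lemma 1.** *For every possible value $w$ of $B_j$ and every Borel set $C$,*

$$P(B_j=w,\ \tau_j<\infty,\ X_{-\tau_j}\in C)=P(B_j=w,\ X_0\in C).$$

*Proof.* Let $\ell$ be the length of $w$, and call a time $n$ *marked* if $G_j(X_{n-\ell}^{n-1})=w$. Let $Z_n=1_C(X_s)$, where $s$ is the last marked time strictly before $n$, and let $Z_n=0$ if there is none. Then

$$Z_1-Z_0=1_{\{0\text{ is marked}\}}\,\big(1_C(X_0)-Z_0\big). \tag{1}$$

The left side has mean zero, by stationarity. By (a), time $0$ is marked exactly when $B_j=w$, and in that case $Z_0$ is the indicator of $\{\tau_j<\infty,\ X_{-\tau_j}\in C\}$. Taking expectations in (1) proves the lemma. ∎

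## 4. The limit of the averages

**Lemma 2.** *Let $\mathcal F_1\subset\mathcal F_2\subset\cdots$ be σ-fields generating $\mathcal F_\infty$. Let $Y,Y_1,Y_2,\dots$ be $\{0,1\}$-valued random variables. Suppose that each $Y_j$ is $\mathcal F_{j+1}$-measurable and satisfies*

$$E[HY_j]=E[HY]\quad\text{for every bounded }\mathcal F_j\text{-measurable }H. \tag{2}$$

*Then $\bar Y_k=(Y_1+\dots+Y_k)/k$ converges almost surely to $p=E[Y\mid\mathcal F_\infty]$.*

The idea is that, by (2), a bet on any $Y_j$ has the same expected gain as that bet placed on the single variable $Y$. If $\limsup\bar Y_k>a$, a gambler can stake an unlimited total on the payoffs $Y_j-a$ while risking only his initial fortune. So the bet on $Y-a$ cannot be unfavourable there.

*Proof.* Fix rationals $0<a<b<1$. Put $\gamma=\frac{b-a}{a(1-a)}$ and

$$L_j=\prod_{1\le i<j}\big(1+\gamma(Y_i-a)\big),\qquad D=\Big\{\sum_jL_j=\infty\Big\}\in\mathcal F_\infty .$$

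The $i$th factor is $b/a$ if $Y_i=1$, and $(1-b)/(1-a)$ if $Y_i=0$. So each $L_j$ is positive, bounded and $\mathcal F_j$-measurable.

*Step 1: $D$ contains $\{\limsup\bar Y_k>b\}$.* We have $L_{k+1}=g(b)/g(a)$, where $g(\theta)=\theta^{k\bar Y_k}(1-\theta)^{k-k\bar Y_k}$ is the coin-tossing likelihood. Since $g$ increases on $[0,\bar Y_k]$, we get $L_{k+1}\ge1$ whenever $\bar Y_k\ge b$.

*Step 2: $p\ge a$ almost surely on $D$.* Fix $m\ge1$, $A\in\mathcal F_m$ and $N>0$. For every $n\ge m-1$, telescoping gives

$$\gamma\sum_{j=m}^nL_j(Y_j-a)=L_{n+1}-L_m\ \ge\ -L_m. \tag{3}$$

Now cut off the stakes $L_j$ when their total reaches $N$. That is, put

$$S_n=\min\Big(N,\ \sum_{j=m}^nL_j\Big),\qquad H_j=S_j-S_{j-1}\quad(j\ge m).$$

Then $H_j$ equals $L_j$ before the cap is reached, a fraction of $L_j$ at the step that reaches it, and $0$ afterwards. Hence $\gamma\sum_{j=m}^nH_j(Y_j-a)$ is, pointwise, a convex combination of at most two of the sums in (3). So it too is at least $-L_m$.

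Integrate this inequality over $A$. Since $1_AH_j$ is bounded and $\mathcal F_j$-measurable, (2) lets us replace every $Y_j$ by $Y$. The stakes then add up to $S_n$, giving

$$\gamma\,E\big[1_A\,S_n\,(Y-a)\big]\ \ge\ -E[L_m].$$

Divide by $N$, let $n\to\infty$, and then let $N\to\infty$. In this iterated limit, $S_n/N\in[0,1]$ tends to $1_D$. Bounded convergence gives

$$E[1_A1_D(p-a)]=E[1_A1_D(Y-a)]\ \ge\ 0 .$$

This holds for all $A$ in the algebra $\bigcup_m\mathcal F_m$, and hence for all $A\in\mathcal F_\infty$ by the monotone class theorem. Taking $A=\{p<a\}$ proves Step 2.

By the two steps, $\{p<a,\ \limsup\bar Y_k>b\}$ is a null event. Taking the union over $a$ and $b$ gives $\limsup\bar Y_k\le p$ almost surely. Applying this to $1-Y$ and $1-Y_j$ gives $\liminf\bar Y_k\ge p$ almost surely. ∎

## 5. Proof of the theorem

Take $C=\mathcal X$ in Lemma 1 and sum over the countably many $w$. This shows that $\tau_j$ is almost surely finite wherever $B_j$ is defined. By induction, all the $\tau_j$ are finite outside a null set, which we discard.

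Let $\mathcal F_j=\sigma(B_j)\subset\sigma(\mathbf X^-)$. These σ-fields increase, by (b). Since $\lambda_{j-1}\ge j$, the word $B_j$ determines $G_j(X_{-i})$ for all $i\le j$. So (P) gives $\mathcal F_\infty=\sigma(\mathbf X^-)$.

Let $C$ be a union of cells of $\mathcal P_r$, and put $Y=1_C(X_0)$ and $Y_j=1_C(X_{-\tau_j})$. Multiplying the identity of Lemma 1 by the value of $H$ on $\{B_j=w\}$ and summing over $w$ gives (2). By (b), $Y_j$ is $\mathcal F_{j+1}$-measurable for $j\ge r$. Finitely many terms do not affect a limit of averages, so Lemma 2, applied from index $r$ on, gives

$$P_k(C)\to\mu(C)\quad\text{almost surely.}$$

There are only countably many such sets $C$, so almost surely this holds for all of them at once. Fix such an outcome. For an open set $O$, let $C_r$ be the union of the cells of $\mathcal P_r$ contained in $O$. By (P), $C_r\uparrow O$. Therefore

$$\liminf_kP_k(O)\ \ge\ \sup_r\lim_kP_k(C_r)=\sup_r\mu(C_r)=\mu(O).$$

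Hence $P_k\to\mu$ weakly. Finally, every $\lambda_k$ is finite, so $\kappa_t\to\infty$ and $\hat P_{-t}\to\mu$ weakly as well. ∎

**Remark.** The two simplifications are independent. A reader willing to quote both martingale theorems can get Lemma 2 as in [9]: the variables $Y_j-E[Y\mid\mathcal F_j]$ are bounded martingale differences, and $E[Y\mid\mathcal F_j]\to p$. For that reader, the gain is that identity (1) replaces the appendix of [9] and the appeal to recurrence. Section 4 takes more lines than those two citations, but it replaces the proofs of both theorems.

## References

1. P. Algoet, Universal schemes for prediction, gambling and portfolio selection, *Ann. Probab.* 20 (1992), 901–941.
2. P. Berti, L. Pratelli and P. Rigo, Limit theorems for a class of identically distributed random variables, *Ann. Probab.* 32 (2004), 2029–2052.
3. P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.
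4. D. Blackwell and T. S. Ferguson, The Big Match, *Ann. Math. Statist.* 39 (1968), 159–163.
5. S. Kakutani, Induced measure preserving transformations, *Proc. Imp. Acad. Tokyo* 19 (1943), 635–641.
6. E. Kohlberg, Repeated games with absorbing states, *Ann. Statist.* 2 (1974), 724–738.
7. M. Miyazawa, Rate conservation laws: a survey, *Queueing Systems* 15 (1994), 1–58.
8. G. Morvai, *Estimation of Conditional Distributions for Stationary Time Series*, PhD thesis, Technical University of Budapest, 1994.
9. G. Morvai, S. Yakowitz and L. Györfi, Nonparametric inference for ergodic, stationary time series, *Ann. Statist.* 24 (1996), 370–379. arXiv:0711.0367.
10. G. Morvai and B. Weiss, On sequential estimation and prediction for discrete time series, *Stoch. Dyn.* 7 (2007), 417–437. arXiv:0803.4332.
11. G. Morvai and B. Weiss, Nonparametric sequential prediction for stationary processes, *Ann. Probab.* 39 (2011), 1137–1160. arXiv:1104.1555.
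12. D. Ornstein, Guessing the next output of a stationary process, *Israel J. Math.* 30 (1978), 292–296.
13. G. Shafer, V. Vovk and A. Takemura, Lévy's zero-one law in game-theoretic probability, Technical Report METR 2009–17, University of Tokyo, 2009.
14. J. Ville, *Étude critique de la notion de collectif*, Gauthier-Villars, 1939.
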